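# Singularity of Cannon–Thurston measures by counting orbit points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamenstädt proved that, for a closed fibered hyperbolic 3-manifold, the Cannon–Thurston image of a measure class induced by a current is singular to every totally ergodic measure class on the sphere. We deduce this directly from Birkhoff's ergodic theorem by counting orbit points of the fiber group along geodesic rays. The proof uses no laminations, intersection numbers or mapping classes, and no information about the fibers of the Cannon–Thurston map. It also gives a single Borel set that separates all the measures in question.

## 1. Introduction

### Setting

Let $M=\Gamma\backslash\mathbb H^3$ be a closed hyperbolic 3-manifold that fibers over the circle, with fiber $S$ and fiber group $\Gamma_0$. Thus $\Gamma_0$ is the kernel of a surjection $\pi:\Gamma\to\mathbb Z$. Fix $\tau\in\Gamma$ with $\pi(\tau)=1$, and put $\Gamma_2=\pi^{-1}(2\mathbb Z)$.

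Choose a hyperbolic structure $S=\Gamma_0\backslash\mathbb H^2$. The inclusion of the fiber lifts to a $\Gamma_0$-equivariant map $f:\mathbb H^2\to\mathbb H^3$. Since $S$ is compact, $f$ is $L$-Lipschitz for some $L$. Cannon and Thurston [CT] proved that $f$ extends continuously to a map $\mathbb H^2\cup S^1\to\mathbb H^3\cup S^2$. The boundary map $F:S^1\to S^2$ is the *Cannon–Thurston map*. It is surjective, although we only need that it is not constant.

We represent measure classes by Borel probability measures. A measure is *quasi-invariant* under a group if the group preserves its class. It is *totally ergodic* if every finite index subgroup acts ergodically. A *current* is a $\Gamma_0$-invariant Radon measure on the space of oriented geodesics
$$\mathcal G=(S^1\times S^1)\setminus\Delta .$$
A $\Gamma_0$-quasi-invariant measure $\mu$ on $S^1$ is *induced by a current* if some current has the same null sets in $\mathcal G$ as $\mu\times\mu$.

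### Previous results

Gadre, Maher, Pfaff and Uyanik [GMPU] proved that $F_*\mu\perp\eta$ when $\mu$ and $\eta$ are stationary measures of generating random walks with finite exponential moment on $\Gamma_0$ and $\Gamma$. Kim and Zimmer [KZ] proved singularity of stationary measures for much more general groups and subgroups, under weaker moment conditions. Hamenstädt removed random walks from the statement.

**Theorem H** ([H, Theorem 2]). *Let $\mu$ be a $\Gamma_0$-quasi-invariant ergodic measure on $S^1$ induced by a current. Then $F_*\mu$ is singular to every $\Gamma$-quasi-invariant totally ergodic measure on $S^2$.*

Her proof is the simplest proof of this statement known to me, though I have not been able to search the later literature.

### What is new

We give a simpler proof, which yields a stronger statement.

**Theorem.** *There is a Borel set $E\subset S^2$ with the following properties.*

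**(a)** *$\eta(E)=0$ for every $\Gamma$-quasi-invariant measure $\eta$ on $S^2$ that is ergodic under $\Gamma_2$.*

**(b)** *For every current $\nu$, we have $F(y)\in E$ for $\nu$-almost every $(x,y)$ with $F(x)\ne F(y)$.*

**(c)** *$F_*\mu(E)=1$ for every $\Gamma_0$-quasi-invariant probability measure $\mu$ on $S^1$ induced by a current, ergodic or not.*

Since $\Gamma_2$ has index two in $\Gamma$, parts (a) and (c) imply Theorem H.

Like the proof in [H], ours uses the existence of $F$ and the standard facts in Section 2. The proof in [H] also needs the following ingredients, all of which we eliminate:

1. the action of the monodromy on $S^1$, its pseudo-Anosov property, and its filling measured laminations;
2. Bonahon's intersection form, and the description of currents that have zero intersection with themselves or with one of those laminations;
3. the ergodicity of currents in a product measure class;
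4. the description of the fibers of $F$ by laminations, and a proof that $F$ is injective almost everywhere.

**Idea and credit.** The set $E$ consists of the endpoints of rays that pass orbit points of $\Gamma_0$ at a positive rate. Such a ray has a preferred coset in $\Gamma/\Gamma_0=\mathbb Z$, and the parity of that coset obstructs ergodicity of $\Gamma_2$. On the other hand, recurrence on the compact surface $S$ produces orbit points at a positive rate, and the rate stays positive in $\mathbb H^3$ because $f$ is Lipschitz.

As I recall it, [GMPU] already distinguishes its measures by the proportion of time that typical geodesics spend near a fiber. The use of $\Gamma_2$ comes from [H]. The observation that averages along a ray depend only on its endpoint goes back to E. Hopf. The contribution here is the two short arguments for (a) and (b), which establish this distinction for all the measures in Theorem H.

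## 2. Standard facts

**Hyperbolic geometry.** Every $\Gamma_0$-orbit in $S^1$ is dense. Two unit speed rays $r,r'$ in hyperbolic space with the same endpoint satisfy $d(r(t),r'(t+s))\to0$ as $t\to\infty$, for a suitable $s\in\mathbb R$.

**Currents give finite invariant measures.** For $v\in T^1\mathbb H^2$, let $c_v$ be the geodesic with initial vector $v$, and let $v^\pm=c_v(\pm\infty)$. Endpoints and arc length identify $T^1\mathbb H^2$ with $\mathcal G\times\mathbb R$. For a current $\nu$, the Radon measure $\nu\times dt$ is invariant under $\Gamma_0$ and under the geodesic flow. It therefore descends to a flow-invariant measure on $T^1S$, which is finite by compactness.

**Recurrence at a linear rate.** *If $\Phi$ preserves a finite measure $m$ and $B$ is measurable, then almost every point of $B$ returns to $B$ at times $k_1<k_2<\cdots$ with $k_j=O(j)$.*

Indeed, by Birkhoff's theorem [W, §1.6], the frequency $b$ of visits to $B$ exists almost everywhere, and $\int_Yb\,dm=m(B\cap Y)$ for every invariant measurable set $Y$. Taking $Y=\{b=0\}$ shows that $b>0$ almost everywhere on $B$. At such points, $k_j/j\to1/b$.

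## 3. Proof of the theorem

### The set $E$

Fix $p\in\mathbb H^2$ and put $o=f(p)$. For an integer $R\geq1$, define a $\Gamma_0$-invariant function on $\mathbb H^3$ by
$$u_R(q)=\sum_{g\in\Gamma_0}\max\{0,\;R-d(q,go)\}.$$
Since $\Gamma$ is discrete, the number $N_R=\#\{\gamma\in\Gamma: d(o,\gamma o)\le 2R\}$ is finite. For any $q$, at most $N_R$ elements $\gamma\in\Gamma$ satisfy $d(q,\gamma o)\le R$. Hence $u_R$ is bounded and Lipschitz. Moreover, the cosets $\tau^n\Gamma_0$ partition $\Gamma$, so
$$\sum_{n\in\mathbb Z}u_R(\tau^{-n}q)=\sum_{\gamma\in\Gamma}\max\{0,\;R-d(q,\gamma o)\}\le RN_R. \tag{1}$$

For $\xi\in S^2$, take a unit speed ray $r$ ending at $\xi$ and put
$$w_R(\xi)=\liminf_{T\to\infty}\frac1T\int_0^Tu_R(r(t))\,dt .$$
This does not depend on $r$, because $u_R$ is bounded and Lipschitz and rays to $\xi$ are asymptotic. In particular, $w_R$ is $\Gamma_0$-invariant. It is Borel, since we may use rays from $o$ and integer values of $T$. Computing $w_R(\tau^{-n}\xi)$ along the ray $\tau^{-n}r$, we obtain from (1) and Fatou's lemma
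$$\sum_{n\in\mathbb Z}w_R(\tau^{-n}\xi)\le RN_R. \tag{2}$$
Define
$$E=\bigcup_{R\ge1}\{\xi\in S^2: w_R(\xi)>0\}.$$

### Proof of (a)

Fix $R$. Let $Z$ be the Borel set of those $\xi$ for which the nonnegative sequence $\big(w_R(\tau^{-n}\xi)\big)_{n\in\mathbb Z}$ is not identically zero. Since $Z\supset\{w_R>0\}$, it suffices to show that $\eta(Z)=0$.

For $\xi\in Z$, inequality (2) shows that the sequence attains its maximum, and does so at only finitely many indices. Let $h(\xi)$ be the least of them. This defines a Borel function $h:Z\to\mathbb Z$.

For $\gamma\in\Gamma$ we have $\tau^{-n}\gamma\in\Gamma_0\,\tau^{-(n-\pi(\gamma))}$. So replacing $\xi$ by $\gamma\xi$ shifts the sequence by $\pi(\gamma)$. Thus $Z$ is $\Gamma$-invariant and
$$h(\gamma\xi)=h(\xi)+\pi(\gamma). \tag{3}$$

It follows that $A=\{\xi\in Z: h(\xi)\text{ is even}\}$ is $\Gamma_2$-invariant and that $Z=A\sqcup\tau A$. By ergodicity, $A$ is null or conull, and by quasi-invariance $\tau A$ is of the same kind. Two disjoint sets cannot both be conull, so $\eta(Z)=0$. ∎

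### Proof of (b)

Let $U=\{v\in T^1\mathbb H^2: F(v^-)\neq F(v^+)\}$. For $v\in U$, let $\ell_v$ be the geodesic line in $\mathbb H^3$ from $F(v^-)$ to $F(v^+)$. This line does not change when $v$ moves under the geodesic flow. The sets
$$B_K=\{v\in U: d(f(c_v(0)),\ell_v)\le K\},\qquad K=1,2,\dots,$$
are Borel and $\Gamma_0$-invariant, and they cover $U$.

Let $D$ be the diameter of $S$. Apply recurrence at a linear rate to the time-$3D$ map of the geodesic flow on $T^1S$ and to the image of each $B_K$. For $(\nu\times dt)$-almost every $v\in U$, we obtain a number $K$ and positive integers $k_1<k_2<\cdots$ with $k_j=O(j)$, such that the points $z_j=c_v(3Dk_j)$ satisfy
$$d(f(z_j),\ell_v)\le K .$$
It suffices to show that $F(v^+)\in E$ for every such $v$.

Choose $g_j\in\Gamma_0$ with $d(g_jp,z_j)\le D$. The $g_j$ are distinct, because the $z_j$ are at least $3D$ apart. Also $d(p,g_jp)=O(j)$ and $g_jp\to v^+$. Since $f$ is $L$-Lipschitz and extends continuously by $F$, the points $g_jo=f(g_jp)$ satisfy
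$$d(g_jo,\ell_v)\le K+LD,\qquad d(o,g_jo)=O(j),\qquad g_jo\to F(v^+). \tag{4}$$

Parametrize $\ell_v$ by arc length toward $F(v^+)$, and let $\ell_v(t_j)$ be its closest point to $g_jo$. By (4), we have $t_j=O(j)$ and $t_j\to+\infty$. So there are $C>0$ and $j_0\in\mathbb N$ such that
$$[t_j,t_j+1]\subset[0,Cj]\qquad\text{for all }j>j_0 .$$

Take an integer $R\ge K+LD+2$. For $t\in[t_j,t_j+1]$, the summand of $u_R(\ell_v(t))$ indexed by $g_j$ is at least $1$. Different values of $j$ give different summands, so their contributions add even when the intervals overlap. Counting the indices $j_0<j\le T/C$ gives
$$\int_0^Tu_R(\ell_v(t))\,dt\ \ge\ \lfloor T/C\rfloor-j_0 .$$
Hence $w_R(F(v^+))\ge1/C>0$, and $F(v^+)\in E$. ∎

### Proof of (c)

Apply (b) to a current inducing $\mu$. It shows that the set
$$\{(x,y): F(x)\ne F(y),\ F(y)\notin E\}\subset\mathcal G$$
is $(\mu\times\mu)$-null.

The support of $\mu$ is nonempty, closed and $\Gamma_0$-invariant, so it is all of $S^1$. For every $y$, the set $\{x:F(x)\neq F(y)\}$ is open and nonempty, and therefore has positive $\mu$-measure. Fubini's theorem now gives $\mu\{y:F(y)\notin E\}=0$. ∎

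This completes the proof of the theorem, and hence of Theorem H.

## 4. Two complements

Let $\mu$ be as in Theorem H, and put $\lambda=F_*\mu$. This measure is quasi-invariant and ergodic under $\Gamma_0$.

**The translates $\tau^n_*\lambda$ are pairwise singular.** Singularity of translates is the main intermediate step in [H]. Here it is a consequence of the proof. By (c) and ergodicity, some set $\{w_R>0\}$ is $\lambda$-conull. The corresponding function $h$ is $\Gamma_0$-invariant, so it equals a constant $n_0$ almost everywhere. By (3), $\tau^n_*\lambda$ is carried by $\{h=n_0+n\}$, and these sets are disjoint.

**Ergodicity under $\Gamma_2$ cannot be weakened to ergodicity under $\Gamma$.** Consider
$$\eta=\tfrac13\sum_{n\in\mathbb Z}2^{-|n|}\,\tau^n_*\lambda .$$
Its class is preserved by $\tau$, and also by $\Gamma_0$ because $\Gamma_0$ is normal. A $\Gamma$-invariant Borel set has the same measure, $0$ or $1$, for every $\tau^n_*\lambda$. So $\eta$ is quasi-invariant and ergodic under $\Gamma$, yet $\lambda\ll\eta$.

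## References

The results of [GMPU] and [KZ] are reported as described in [H], supplemented by my recollection. No result from these three papers is used in the proofs.

- **[CT]** J. W. Cannon and W. P. Thurston, *Group invariant Peano curves*, Geom. Topol. 11 (2007), 1315–1355.
- **[GMPU]** V. Gadre, J. Maher, C. Pfaff and C. Uyanik, the paper cited as [GMPU26] in [H], Theorem 4.
- **[H]** U. Hamenstädt, *Cannon-Thurston maps and measures*, arXiv preprint, September 2026.
- **[KZ]** D. M. Kim and A. Zimmer, the paper cited as [KZ25] in [H], Corollary 1.6.
- **[W]** P. Walters, *An Introduction to Ergodic Theory*, Graduate Texts in Mathematics 79, Springer, 1982.
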